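\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The longitudinal force of a three-dimensional comb drive in open space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electrostatic force of a three-dimensional comb drive with $N$ pairs of fingers, of arbitrary cross-section and surrounded by unbounded vacuum, is expanded as $N\to\infty$. At fixed overlap the expansion contains every term that does not tend to zero, and it can be differentiated with respect to the overlap. A uniform version covers all overlaps that are large compared with the period $\eps$. It proves the global force law proposed by Johnson and Warne in 1995, and it shows that the distance between the finger tips and the opposite comb produces a term of order one as soon as it is of order $\eps^{1/2}$. For a comb drive above a ground plane, the dependence of the force on the overlap is obtained in closed form.

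\medskip
\noindent 2020 AMS subject classifications: 35B27, 35J05, 31B15, 78A30
\end{abstract}

\section{Introduction}

Comb drives \cite{TNH} move and sense the mobile parts of many micro-electro-mechanical systems. They consist of two conducting combs, a fixed stator and a movable rotor, which are etched in a thin layer and whose fingers interlock without touching. A voltage $V$ pulls the rotor into the stator with a force $\frac{\epsilon_0}{2}V^2F$, where $\epsilon_0$ is the vacuum permittivity and $F$ depends only on the geometry. The design is useful because $F$ is nearly independent of the overlap $\ell$ of the fingers. One therefore wants to know both the value of $F$ and how it departs from a constant.

Since the layer is thin, much of the field lies above and below it. Johnson and Warne \cite{JW} divided its effect into two parts. The local force is computed on one period of the cross-section (see also \cite{Ham}). The global force is computed by replacing the engaged and unengaged regions with equipotential sheets. For identical, equally spaced fingers of period $\eps$ they found, per period, the global force
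\begin{equation}\label{JWlaw}
-\frac{\epsilon_0V^2}{2}\,\frac{\eps}{\pi\ell}.
\end{equation}
Their argument is heuristic, and its conclusion has been questioned. In the simulations of \cite{TVS} the global field reduces the force by $20\%$ to $38\%$, but the dependence on $1/\ell$ is not observed, and the authors conclude that it disappears for thin fingers.

The rigorous asymptotic study of comb drives was begun by Gaudiello and Lenczner \cite{GL}. They treat a two-dimensional model in a bounded box, with finger tips at distance $\eps^\alpha$, $\alpha\geq2$, from the opposite comb. They prove that the force is then, to leading order, the parallel-plate force at the tips. They expect fringe fields and lateral boundary layers to contribute in other regimes. We know of no rigorous result on the force of the open three-dimensional device.

In this paper we treat that device. It has $N$ pairs of fingers, width $L=N\eps$, and thickness of order $\eps$. Let $\delta$ be the distance from the tips to the opposite comb. Assuming only that $\eps/\ell\to0$, we prove
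\begin{equation}\label{intro}
F=Nc+\frac{(m_+-m_-)^2}{\pi}\log N+c_\star+G(\ell)
+\kappa\Big(\frac{\delta}{\eps}\Big)\frac{L\eps}{\delta^2}
+o\Big(\frac1\ell+\frac{\eps}{\delta^2}\Big).
\end{equation}
Here $c$ is the capacitance of one period of the cross-section, fringe field included, and $m_\pm$ are the potentials of the engaged region as seen from above and from below. The constant $c_\star$ comes from the boundary layers at the two lateral ends. The function $G$ is nonlocal, and it depends on the cross-sections only through $m_\pm$. We draw the following conclusions.
\begin{itemize}
\item Law \eqref{JWlaw} holds for $\eps\ll\ell\ll L$, whatever the aspect ratio of the fingers, and it extends to all cross-sections. The simulations of \cite{TVS} have $\ell$ comparable to $\eps$ and lie outside this range.
\item Although $F$ is of order $N$, the electrostatic stiffness $dF/d\ell$ converges. Its limit is $G'$, which is not identically zero.
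\item For $\delta=\eps^\alpha$, the tips contribute a term of exact order $\eps^{1-2\alpha}$ when $\frac12\leq\alpha<1$, although they are then many periods away from the opposite comb. For $\alpha>1$ one finds the three-dimensional counterpart of the formula of \cite{GL}.
\end{itemize}
We also treat a comb drive above a ground plane, where the nonlocal term turns out to be an elementary function of $\ell$. Throughout, the conductors are rigid, and we do not estimate the rate at which the remainders vanish.

Section \ref{Sgeo} describes the geometry, and Section \ref{Spb} states the problem and the results. In Section \ref{Sred} the force is expressed by integrals over three cross-sections. Section \ref{Sest} contains a screening estimate and the key identity \eqref{key}. This identity separates, exactly, a two-dimensional capacitance from a remainder in which no transverse derivative appears. As a result, the field at the finger tips never has to be resolved in order to find $G$. The two parts are studied in Section \ref{Sconv}. The proofs are completed in Section \ref{Sfree} for free space and in Section \ref{Sground} for a ground plane.

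The picture of equipotential sheets is taken from \cite{JW}, and the expression of the force as a volume integral from \cite{GL}. The conservation law of Section \ref{Sred} is a classical Hamiltonian identity, see for instance \cite{Gui}. Screening by arrays of conductors is studied in \cite{RT,CHT}, and Lemma \ref{cage} is a scalar relative of the Lipschitz estimates over rough boundaries in \cite{KP}. The ends of a thin periodic layer are analysed by matched expansions in \cite{DSS}. The logarithm in \eqref{intro} is of the same nature as Kirchhoff's edge correction for a plate capacitor. Analytic continuation in the coefficients, which we use for the stiffness, is a familiar tool for composite materials \cite{GP}.

\section{The geometry}\label{Sgeo}

The fingers are parallel to the $x_2$-axis and $x_3$ is the vertical variable. We write $x'=(x_1,x_3)$, $\nabla'=(\partial_1,\partial_3)$, and
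$$A\otimes I=\{x\in\R^3:\ x'\in A,\ x_2\in I\},\qquad A\subset\R^2,\ I\subset\R.$$
Fix $L,\lambda,\beta,h>0$. Let $\omega^a,\omega^b\subset\,]0,1[\times[-h,h]$ be disjoint sets, each the closure of a Lipschitz Jordan domain, and let $\omega^s=[0,1]\times[-h,h]$. For $\omega\subset\R^2$ set
$$\omega_N=\bigcup_{k=0}^{N-1}\big(\omega+(k,0)\big),\qquad
\omega_\#=\bigcup_{k\in\mathbb Z}\big(\omega+(k,0)\big).$$
For $N\in\mathbb N$ and $\ell\in\,]0,\lambda[$, put $\eps=L/N$ and $\delta=\lambda-\ell$. The rotor and the stator are
\begin{align*}
\Omega^a_\eps&=\big(\eps\omega^a_N\otimes[0,\lambda]\big)\cup\big(\eps\omega^s_N\otimes[\lambda,\lambda+\beta]\big),\\
\Omega^b_\eps&=\big(\eps\omega^b_N\otimes[-\delta,\ell]\big)\cup\big(\eps\omega^s_N\otimes[-\delta-\beta,-\delta]\big).
\end{align*}
Each consists of $N$ fingers of length $\lambda$ attached to a plate. The cross-section of the device is constant in each of the five \emph{zones}
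$$I_1=]-\delta-\beta,-\delta[,\quad I_2=]-\delta,0[,\quad I_3=]0,\ell[,\quad I_4=]\ell,\lambda[,\quad I_5=]\lambda,\lambda+\beta[.$$
We call \emph{faces} the sections of $\Omega^a_\eps$ by the planes $x_2=0,\lambda,\lambda+\beta$ and those of $\Omega^b_\eps$ by the planes $x_2=-\delta-\beta,-\delta,\ell$. Finally, set
$$S_\eps=[0,L]\times[-\eps h,\eps h],\quad Y=]0,1[\times\R,\quad
\Sigma=[0,L]\times[-\delta-\beta,\lambda+\beta]\times\{0\}.$$

\begin{Remark}
If $\omega^a$ and $\omega^b$ are rectangles of height $2h$ and $\delta=\eps^\alpha$, this is the layout of \cite{GL} with thickness $2\eps h$. Our assumptions also allow slanted side walls and vertically offset fingers.
\end{Remark}

\section{The problem}\label{Spb}

The normalized potential $\phi_\eps$ is the continuous solution of
\begin{equation}\label{pb}
\left\{\begin{array}{l}
\Delta\phi_\eps=0\ \hbox{ in }\R^3\setminus(\Omega^a_\eps\cup\Omega^b_\eps),\\[1mm]
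\phi_\eps=1\ \hbox{ on }\Omega^a_\eps,\qquad\phi_\eps=0\ \hbox{ on }\Omega^b_\eps,\qquad\phi_\eps\to0\ \hbox{ at infinity}.
\end{array}\right.
\end{equation}
It minimizes the Dirichlet integral among the functions in $L^6(\R^3)$ with gradient in $L^2$ that take these values on the conductors. Moreover $|\phi_\eps(x)|\leq\min(1,C/|x|)$. Here and below, $C$ denotes constants independent of $N$ and $\ell$, unless $\ell$ has been fixed.

For a bounded Lipschitz function $\theta$ set
\begin{equation}\label{flux}
\cF(\theta)=\int_{\R^3}\big(2\,\partial_2\phi_\eps\,\nabla\phi_\eps\cdot\nabla\theta-|\nabla\phi_\eps|^2\partial_2\theta\big)dx.
\end{equation}
The $x_2$-component of the force on the rotor is the flux of the Maxwell stress around it. It equals $-\frac{\epsilon_0}{2}V^2F_\eps(\ell)$, where
\begin{equation}\label{force}
F_\eps(\ell)=\cF(\theta),\qquad\theta=1\hbox{ on }\Omega^a_\eps,\quad\theta=0\hbox{ on }\Omega^b_\eps.
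\end{equation}
This is the volume form, used in \cite{GL}, of the integral of $|\nabla\phi_\eps|^2\nu_2$ over $\partial\Omega^a_\eps$, with $\nu$ the normal exterior to the vacuum. We shall see that it does not depend on $\theta$ and that it is the derivative of the capacitance $\mathcal C_\eps(\ell)=\int|\nabla\phi_\eps|^2dx$.

Let $A$ be a closed set. A function is \emph{$A$-harmonic} in an open set $D$ if it is continuous in $D$, zero on $A\cap D$, and harmonic in $D\setminus A$. The \emph{bounded potential} with given values on $A$ is the bounded continuous function that takes these values and is harmonic outside $A$. For all the sets used below it exists by Perron's method. Its uniqueness is classical for compact planar sets, and follows from Lemma \ref{cage} for periodic sets.

\medskip\noindent\textbf{The cell problems.} Let $\Psi$ be the bounded potential in $\R^2$ equal to $1$ on $\omega^a_\#$ and to $0$ on $\omega^b_\#$. It is $1$-periodic in $y_1$. Set
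\begin{equation}\label{cell}
c=\int_Y|\nabla\Psi|^2dy',\qquad m_\pm=\lim_{y_3\to\pm\infty}\Psi,\qquad
E^a_\pm=\frac{1-m_\pm}{\pi},\qquad E^b_\pm=\frac{m_\pm}{\pi}.
\end{equation}
The map $y'\mapsto e^{2\pi i(y_1+iy_3)}$ sends the two ends of $Y$ to the points $0$ and $\infty$ of the Riemann sphere. Hence the limits exist, are attained exponentially fast, and lie in $]0,1[$. Let $Z^a$ be the periodic $\omega^a_\#$-harmonic function such that $Z^a-E^a_\pm|y_3|$ is bounded for $\pm y_3>0$, and define $Z^b$ likewise. These are positive combinations of the Green functions with poles at $0$ and $\infty$.

\medskip\noindent\textbf{The macroscopic problem.} For $\ell\in\,]0,\lambda]$, let $\phi$ be the bounded harmonic function in $\R^3\setminus\Sigma$ that vanishes at infinity and has, for $0<x_1<L$, the one-sided boundary values
\begin{equation}\label{macro}
\phi(x_1,x_2,0^\pm)=\left\{\begin{array}{ll}0,&x_2\in I_1\cup I_2,\\ m_\pm,&x_2\in I_3,\\ 1,&x_2\in I_4\cup I_5.\end{array}\right.
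\end{equation}
With $z=x_1+ix_3$ and the principal argument, set
\begin{equation}\label{U}
\Theta(x')=\frac1\pi\arg\frac{z-L}{z},\qquad U=\frac{m_++m_-}{2}+\frac{m_+-m_-}{2}\,\Theta.
\end{equation}
The function $\phi$ has infinite energy. Its contribution to the force is defined by
$$f[v]=v\,\partial_2^2v-(\partial_2v)^2,\qquad\cH(v;t)=\int_{\R^2}f[v]\big|_{x_2=t}\,dx',$$
\begin{equation}\label{G}
G(\ell)=\cH(\phi-U;t_3)-\cH(\phi;t_1)-\cH(\phi-1;t_5),\qquad t_i\in I_i.
\end{equation}
Proposition \ref{Pmacro} shows that $\phi$ exists and is unique, and that these integrals converge absolutely and do not depend on the choice of $t_i\in I_i$.

Our main results are the following.

\begin{Theorem}\label{T1}
There exist $c_\star\in\R$ and a continuous function $\kappa:[0,+\infty]\to\R$, depending only on $\omega^a$, $\omega^b$ and $h$, with the following property. If $N\to\infty$ and $\ell=\ell_\eps\in\,]0,\lambda[$ satisfies $\eps/\ell\to0$, then
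\begin{equation}\label{main}
F_\eps(\ell)=Nc+\frac{(m_+-m_-)^2}{\pi}\log N+c_\star+G(\ell)
+\kappa\Big(\frac\delta\eps\Big)\frac{L\eps}{\delta^2}+o\Big(\frac1\ell+\frac{\eps}{\delta^2}\Big).
\end{equation}
The function $G$ is continuous on $]0,\lambda]$, and
\begin{equation}\label{Gzero}
\lim_{\ell\to0}\ell\,G(\ell)=-\frac{2L}{\pi}\sum_\pm m_\pm(1-m_\pm).
\end{equation}
Moreover $\kappa(0)=\meas(\omega^a)+\meas(\omega^b)$ and
\begin{equation}\label{kinf}
\kappa(\infty)=\sum_\pm\int_0^1\big(E^a_\pm Z^a+E^b_\pm Z^b\big)(y_1,\pm h)\,dy_1>0.
\end{equation}
\end{Theorem}

Set $R_\eps(\ell)=F_\eps(\ell)-Nc-\frac1\pi(m_+-m_-)^2\log N$.

\begin{Corollary}
{\rm(i)} If $\omega^b=\omega^a+(\frac12,0)$, $\ell\to0$ and $\eps/\ell\to0$, then
$$F_\eps(\ell)=N\Big(c-\frac{\eps}{\pi\ell}\big(1+o(1)\big)\Big),$$
which is the law \eqref{JWlaw} of Johnson and Warne.

{\rm(ii)} Let $\delta=\eps^\alpha$. Then $R_\eps$ tends to $c_\star+G(\lambda)$ if $0<\alpha<\frac12$, and to $c_\star+G(\lambda)+L\kappa(\infty)$ if $\alpha=\frac12$. For $\alpha>\frac12$, the product $\eps^{2\alpha-1}R_\eps$ tends to $L\kappa(\infty)$, $L\kappa(1)$ or $L\kappa(0)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
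\end{Corollary}

Both statements are special cases of Theorem \ref{T1}. In (i) one has $\Psi(y_1+\frac12,y_3)=1-\Psi(y_1,y_3)$, so that $m_\pm=\frac12$.

\begin{Theorem}\label{T2}
The function $G$ is real analytic and nonconstant on $]0,\lambda[$. As $N\to\infty$, $R_\eps$ converges to $c_\star+G$ with all its derivatives, locally uniformly on $]0,\lambda[$. In particular $F_\eps'\to G'$.
\end{Theorem}

Now fix $g>h$. Let $F^0_\eps$ be the force \eqref{force} when \eqref{pb} is posed in $\{x_3>-\eps g\}$, with $\phi_\eps=0$ and $\theta=0$ for $x_3\leq-\eps g$. Let $\Psi_{ab}$ be the bounded potential equal to $1$ on $\omega^a_\#$ and to $0$ on $\omega^b_\#\cup\{y_3\leq-g\}$, and let $\Psi_a$ be defined in the same way without $\omega^b_\#$. Denote by $c_{ab},c_a$ their Dirichlet integrals over $Y$ and by $m_{ab},m_a$ their limits as $y_3\to+\infty$. The maximum principle gives $0<m_{ab}<m_a<1$.

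\begin{Theorem}\label{T3}
There exists $c^0_\star\in\R$, depending only on $\omega^a$, $\omega^b$ and $g$, such that
\begin{equation}\label{ground}
\begin{split}
F^0_\eps(\ell)={}&N(c_{ab}-c_a)-\frac2\pi(m_a^2-m_{ab}^2)\log N+c^0_\star\\
&+(m_a-m_{ab})\big[(1-m_a)K(\delta)-m_{ab}K(\ell)-K(\delta+\beta)\big]+o(1),
\end{split}
\end{equation}
where
\begin{equation}\label{K}
K(s)=\frac2\pi\left(\sqrt{1+L^2/s^2}-1-\log\frac{1+\sqrt{1+L^2/s^2}}{2}\right).
\end{equation}
The remainder tends to zero with all its derivatives in $\ell$, locally uniformly on $]0,\lambda[$.
\end{Theorem}

\section{The reduction to cross-sections}\label{Sred}

Sections \ref{Sred}--\ref{Sconv} cover both settings. In the presence of a ground plane, we translate it to $x_3=0$ and extend $\phi_\eps$ as an odd function of $x_3$. This gives a problem in free space in which each of $\omega^a,\omega^b,\omega^s$ is replaced by the union of its translate and the mirror image of that translate. The mirror rotor is at potential $-1$, and $h$ is replaced by $g+h$. The force \eqref{force} of this \emph{doubled problem} is $2F^0_\eps$.

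In the zone $I_i$ the section of the conductors is $\eps\omega^i_N$, where $\omega^1,\dots,\omega^5$ stand for $\omega^s$, $\omega^b$, $\omega^a\cup\omega^b$, $\omega^a$, $\omega^s$. Let $U_{i,N}$ and $\Psi_i$ be the bounded potentials in $\R^2$ that take the corresponding conductor values on $\omega^i_N$ and on $\omega^i_\#$. Set
$$c_{i,N}=\int_{\R^2}|\nabla U_{i,N}|^2dy',\qquad c_i=\int_Y|\nabla\Psi_i|^2dy',\qquad m_{i,\pm}=\lim_{y_3\to\pm\infty}\Psi_i,$$
and let $U_i$ be given by \eqref{U} with $m_{i,\pm}$ in place of $m_\pm$. For problem \eqref{pb}, one has $\Psi_3=\Psi$, while $U_{i,N}=\Psi_i$ is the constant $0$ for $i=1,2$ and the constant $1$ for $i=4,5$.

\begin{Proposition}\label{Pred}
The number $\cF(\theta)$ depends only on the values of $\theta$ on the faces. The function
$$H(t)=\int_{\R^2}\big(|\nabla'\phi_\eps|^2-|\partial_2\phi_\eps|^2\big)\big|_{x_2=t}\,dx'$$
is a.e. equal to a constant $H_i$ in each zone $I_i$, and
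\begin{equation}\label{FH}
F_\eps=H_3-H_2-H_4.
\end{equation}
If $\theta=1$ on the face at $x_2=\lambda$ and $\theta=0$ on the other faces, then $\cF(\theta)=H_5-H_4$.
\end{Proposition}

\begin{proof}
Let $\theta$ vanish on the faces. For small $s$, the map $T_s(x)=(x_1,x_2+s\theta(x),x_3)$ is bi-Lipschitz. A line parallel to the $x_2$-axis that meets a conductor does so along a segment whose ends lie on faces. Hence $T_s$ maps each conductor onto itself, and by minimality
$$0=\frac{d}{ds}\Big|_{s=0}\int_{\R^3}|\nabla(\phi_\eps\circ T_s^{-1})|^2dx=-\cF(\theta).$$
For $\theta=\sigma(x_2)$ one has $\cF(\theta)=-\int\sigma'H\,dt$. Taking $\sigma\in C_0^\infty(I_i)$ shows that $H$ is constant in $I_i$. The last two assertions follow by taking $\sigma$ with the prescribed values at the six ends of the zones, affine in each zone, and constant on the two remaining half-lines.
\end{proof}

\section{{\it A priori} estimates}\label{Sest}

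If $v$ is $A$-harmonic in a ball $B_r\subset\R^3$, then $|v|$ is subharmonic and Caccioppoli's inequality holds with a constant independent of $A$:
\begin{equation}\label{cacc}
\int_{B_{r/2}}|\nabla v|^2dx\leq Cr\sup_{B_r}|v|^2.
\end{equation}

The next lemma expresses the screening effect of the fingers. It applies to functions of $y'$ by adding a dummy variable.

\begin{Lemma}\label{cage}
Let $\omega\subset[0,1]\times[-h,h]$ be compact with positive area, and let $p=(p_1,p_2,0)$. Let $v$ be continuous in $B_{2R}(p)$ and vanish on $\omega_N\otimes\R$, and suppose that $|v|$ is subharmonic and $|v|\leq1$. Then, for $y\in B_{2R}(p)$,
\begin{itemize}
\item[{\rm(i)}] $|v(y)|\leq C(1+|y-p|)/R$, if $R\leq p_1\leq N-R$;
\item[{\rm(ii)}] $|v(y)|\leq C\big((1+|y-p|)/R\big)^{1/2}$, if $0\leq p_1\leq N$ and $R\leq N/2$.
\end{itemize}
The constant depends only on $h$ and $\meas(\omega)$.
\end{Lemma}

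\begin{proof}
Let $\rho=2+h$ and $P=\{0\leq y_1\leq N,\ y_3=0\}$. For $q\in P$, the set $\omega_N\otimes\R$ fills at least a fixed fraction $\mu>0$ of $B_\rho(q)$. We may assume $R>\rho$. In case (ii) we may also assume $p_1\leq N/2$, by symmetry. With $\xi=(y-p)/R$, set
$$\Phi(y)=\xi_1^2+\xi_2^2-2\xi_3^2+
\left\{\begin{array}{ll}6|\xi_3|&\hbox{in case (i)},\\[1mm]
18\operatorname{Re}\sqrt{-\xi_1+i\xi_3}&\hbox{in case (ii)}.\end{array}\right.$$
This function is harmonic in $B_R(p)\setminus P$. Since $\operatorname{Re}\sqrt z\geq|\operatorname{Im}z|/3$ for $|z|\leq2$, in both cases $\Phi\geq|\xi|^2$ in $B_{2R}(p)$. The oscillation of $\Phi$ on balls of radius $\rho$ contained in $B_{2R}(p)$ is at most $\eta$, where $\eta=C/R$ in case (i) and $\eta=C/\sqrt R$ in case (ii).

Let $M=\sup_{B_{2R}(p)}(|v|-\Phi)$ and suppose $M>0$. Since $|v|\leq\Phi$ outside $B_R(p)$, the maximum principle shows that $M$ is attained at some $q\in P\cap B_R(p)$. The mean value inequality on $B_\rho(q)$ gives
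$$\Phi(q)+M=|v(q)|\leq(1-\mu)\big(\Phi(q)+\eta+M\big).$$
Thus $M\leq\eta/\mu$. Hence $|v|\leq\Phi+\eta/\mu$, which proves both estimates.
\end{proof}

Letting $R\to\infty$ in (i) shows that a bounded $A$-harmonic function in $\R^3$ vanishes if $A\supset\omega_\#\otimes\R$. This is the uniqueness statement used in Section \ref{Spb}.

\begin{Corollary}\label{Cbv}
Let $(x_1,x_2)\in\,]0,L[\times I_i$ be at distance $r$ from the boundary of this rectangle. Then
$$|\phi_\eps(x)-\Psi_i(x'/\eps)|\leq C(\eps+|x_3|)/r.$$
The same estimate holds for $U_{i,N}(x'/\eps)$ in place of $\phi_\eps(x)$, with $r=\min(x_1,L-x_1)$. Moreover $|\Psi_i(y')-m_{i,\pm}|\leq Ce^{-2\pi|y_3|}$ for $\pm y_3\geq0$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{cage}(i) to half the difference, in the variable $y=x/\eps$ and with $2R=r/\eps$. For $|x_3|\geq r$ the estimate is trivial. The last assertion follows by Fourier expansion in $y_1$.
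\end{proof}

\begin{Proposition}\label{Pkey}
In the zone $I_i$ set $v_i(x)=\phi_\eps(x)-U_{i,N}(x'/\eps)$. With $r=\dist(x_2,\partial I_i)$ and $d=\dist(x',S_\eps)$, one has
\begin{equation}\label{der}
|\partial_2^k\phi_\eps|\leq\frac{C}{(r+d)^k(1+|x'|)}\quad(k=1,2),\qquad
|f[v_i]|\leq\frac{C}{(r+d)^2(1+|x'|)}.
\end{equation}
Moreover,
\begin{equation}\label{key}
H_i=c_{i,N}+\cH(v_i;t)\qquad\hbox{for every }t\in I_i.
\end{equation}
\end{Proposition}

\begin{proof}
Let $A=\eps\omega^i_N\otimes\R$. If $v$ is $A$-harmonic in $B_r(x)$, then its difference quotient $D_sv$ in the direction $x_2$ is $A$-harmonic in $B_{r/2}(x)$ for small $s$. By the mean value inequality and \eqref{cacc},
$$\sup_{B_{r/8}}|D_sv|\leq Cr^{-3/2}\|D_sv\|_{L^2(B_{r/4})}\leq Cr^{-1}\sup_{B_r}|v|.$$
Applying this to $v_i$, and then to $D_sv_i$, gives $|\partial_2^k\phi_\eps(x)|\leq Cr^{-k}$. This is the first estimate when $d\leq r$, since $|x'|$ is then bounded. When $d>r$, use interior estimates in $B_{d/2}(x)$, where $|\phi_\eps|\leq C/(1+|x'|)$. The second estimate follows because $|v_i|\leq2$. In particular, $\cH(v_i;\cdot)$ is continuous in $I_i$.

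Write $u=U_{i,N}(\cdot/\eps)$ and let $\chi\in C_0^\infty(I_i)$. The function $\chi(x_2)v_i$ vanishes on $A$. It is an admissible test function in the equations of $u$ and $v_i$: their gradients are $O(|x'|^{-2})$ at infinity, so a cutoff at $|x'|\sim R$ produces an error $O(1/R)$. We obtain
$$\int\chi\,\nabla'u\cdot\nabla'v_i\,dx=0,\qquad
\int\chi|\nabla'v_i|^2dx=-\int\partial_2v_i\,\partial_2(\chi v_i)\,dx=\int\chi\,v_i\,\partial_2^2v_i\,dx.$$
Expand $|\nabla'\phi_\eps|^2=|\nabla'u+\nabla'v_i|^2$ and use $\int|\nabla'u|^2dx'=c_{i,N}$. This gives $\int\chi H\,dt=\int\chi\,(c_{i,N}+\cH(v_i;t))\,dt$, and \eqref{key} follows.
\end{proof}

\section{Convergence results}\label{Sconv}

All limits below may be taken along an arbitrary sequence $N\to\infty$.

\subsection{The cross-section and its lateral boundary layers}

\begin{Proposition}\label{Pcross}
For every $i$, $U_{i,N}(x'/\eps)\to U_i(x')$ for $x'\notin[0,L]\times\{0\}$. For $i=2,3,4$, the sequence
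\begin{equation}\label{szego}
c_{i,N}-Nc_i-\frac{(m_{i,+}-m_{i,-})^2}{\pi}\log N
\end{equation}
has a finite limit.
\end{Proposition}

\begin{proof}
We drop the index $i$ and set $j=m_+-m_-$, $z=y_1+iy_3$, and
$$d(y_1)=\min(y_1,N-y_1),\qquad r=\min(|z|,|z-N|),\qquad\widetilde U(y')=U(\eps y').$$
In the strip $0<y_1<N$ let
$$V=U_N-\Psi,\qquad V_0=\frac{j}{2\pi}\arg\frac{N-z}{z}.$$
The function $V_0$ is harmonic in the strip and odd in $y_3$. It equals $\widetilde U-m_\pm$ for $\pm y_3>0$, and $|\nabla^kV_0|\leq Cd^{-k}$ for $k=1,2$. By Corollary \ref{Cbv},
\begin{equation}\label{inR}
|V|+|V_0|\leq C(1+d)^{-1/2}\quad\hbox{in }\ \mathcal R=\big\{0\leq y_1\leq N,\ |y_3|\leq h+\sqrt{d(y_1)}\big\}.
\end{equation}

\emph{Step 1: the outer estimate.} On $\partial\mathcal R$ we have $r\leq C(1+d)$. Therefore \eqref{inR} and the exponential convergence of $\Psi$ give $|U_N-\widetilde U|\leq Cr^{-1/4}$ on $\partial\mathcal R\setminus\{0,N\}$. Set
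$$B=N^{-1/4}\operatorname{Re}\big(\zeta^{1/4}+\zeta^{-1/4}\big),\qquad\zeta=(z-N)/z.$$
Outside $[0,N]$ we have $|\arg\zeta|<\pi$. So $B$ is positive and harmonic there, including at infinity, and it is comparable to $r^{-1/4}$ where $r\leq N$. The function $U_N-\widetilde U$ is bounded and harmonic outside $\mathcal R$. For large $N$ the maximum principle yields
\begin{equation}\label{outR}
|U_N-\widetilde U|\leq CB\quad\hbox{outside }\mathcal R.
\end{equation}
For fixed $x'$ outside the segment, $B(x'/\eps)=O(N^{-1/4})$. This proves the first assertion.

\emph{Step 2: the charge of one period.} Now let $\omega\subset Y$, as is the case for $i=2,3,4$. Choose $\chi\in C_0^\infty(Y)$ equal, near each component of $\omega$, to the potential of that component. Set
$$q(u)=\int\nabla u\cdot\nabla\chi\,dy'=-\int u\,\Delta\chi\,dy',\qquad q_{k,N}=q\big(U_N(\cdot+(k,0))\big).$$
Testing the equation of $U_N$ with $U_N-\sum_{k=0}^{N-1}\chi(\cdot-(k,0))$ gives $c_N=\sum_{k=0}^{N-1}q_{k,N}$. In the same way $q(\Psi)=c$.

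Let $Z$ be the periodic $\omega_\#$-harmonic function such that $Z-y_3$ is bounded. Green's formula in $Y_T=]0,1[\times]-T,T[$ gives, as $T\to\infty$,
\begin{align*}
\int_{Y_T}\nabla Z\cdot\nabla(\Psi-\chi)\,dy'&=\Big[\int_0^1\Psi\,\partial_3Z\,dy_1\Big]_{-T}^{T}\to j,\\
\int_{Y_T}\nabla Z\cdot\nabla\Psi\,dy'&=\Big[\int_0^1Z\,\partial_3\Psi\,dy_1\Big]_{-T}^{T}\to0.
\end{align*}
Hence $q(Z)=-j$.

Let $k$ be an integer with $d=d(k)$ large, and set
$$E=\partial_3V_0(k,0)=-\frac{j}{2\pi}\Big(\frac1k+\frac1{N-k}\Big).$$
Consider the disc of centre $(k,0)$ and radius $2d^{7/8}$. In it, \eqref{inR}, \eqref{outR} and the exponential convergence of $\Psi$ give $|V-V_0|\leq Cd^{-1/4}$. Taylor's formula gives $|V_0-Ey_3|\leq Cd^{-1/4}$, and $|E(Z-y_3)|\leq C/d$. Thus the $\omega_N$-harmonic function $V-EZ$ is bounded by $Cd^{-1/4}$ in the disc. By Lemma \ref{cage}(i), it is bounded by $Cd^{-9/8}$ on the support of $\chi(\cdot-(k,0))$. Therefore $q_{k,N}=c-jE+O(d^{-9/8})$. Since the $q_{k,N}$ are bounded, the numbers
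$$\rho_{k,N}=q_{k,N}-c-\frac{j^2}{2\pi}\Big(\frac1{k+1}+\frac1{N-k}\Big)$$
satisfy $|\rho_{k,N}|\leq C(1+d(k))^{-9/8}$ for all $0\leq k<N$.

\emph{Step 3: the two ends.} For $N'>N$, the function $U_{N'}-U_N$ is $\omega_N$-harmonic in $\{|z|<N\}$. By Lemma \ref{cage}(ii), it is $O(N^{-1/2})$ on bounded sets. Hence $\rho_{k,N}$ has a limit $\rho_k^-$ for each fixed $k$. Likewise $\rho_{N-1-k,N}$ has a limit $\rho_k^+$. By dominated convergence,
$$c_N-Nc-\frac{j^2}{\pi}\sum_{k=1}^N\frac1k=\sum_{k=0}^{N-1}\rho_{k,N}\longrightarrow\sum_{k=0}^\infty(\rho_k^-+\rho_k^+).$$
This proves that \eqref{szego} converges.
\end{proof}

\subsection{The macroscopic field}

\begin{Proposition}\label{Pmacro}
Let $\ell\to\ell_0\in\,]0,\lambda]$, and let $I_i^0$ and $\Sigma^0$ correspond to $\ell_0$. There is a unique bounded harmonic function $\phi$ in $\R^3\setminus\Sigma^0$ that vanishes at infinity and has the boundary values $m_{i,\pm}$ on the two sides of each rectangle $]0,L[\times I_i^0$. One has $\phi_\eps\to\phi$ locally uniformly in $\R^3\setminus\Sigma^0$, and
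$$H_i-c_{i,N}\to\cH(\phi-U_i;t)\qquad\hbox{for every }t\in I_i^0.$$
\end{Proposition}

\begin{proof}
Along a subsequence, $\phi_\eps$ converges with all its derivatives, locally uniformly in $\R^3\setminus\Sigma^0$, to a harmonic function bounded by $\min(1,C/|x|)$. By Corollary \ref{Cbv}, the limit has the stated boundary values.

The modulus of the difference of two solutions, extended by zero to the open rectangles, is bounded and subharmonic outside a finite union of segments. Segments are polar in $\R^3$, hence removable, and this function vanishes at infinity. It is therefore zero. This proves uniqueness, and the whole sequence converges.

By Proposition \ref{Pcross}, $f[v_i]\to f[\phi-U_i]$ a.e. on the plane $x_2=t$. Estimate \eqref{der} provides the integrable majorant $C_t(1+|x'|)^{-3}$. The conclusion follows from \eqref{key}.
\end{proof}

\section{The case of free space}\label{Sfree}

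We return to problem \eqref{pb}. By \eqref{FH},
\begin{equation}\label{split}
F_\eps=c_{3,N}+G_\eps+P_\eps,
\end{equation}
where
$$G_\eps=(H_3-c_{3,N})-H_1-H_5,\qquad P_\eps=(H_5-H_4)+(H_1-H_2).$$
Proposition \ref{Pkey}, used at the midpoints of $I_1$ and $I_5$, gives
\begin{equation}\label{H15}
|H_1|+|H_5|\leq C,
\end{equation}
and Proposition \ref{Pmacro} gives
\begin{equation}\label{Gconv}
G_\eps(\ell)\to G(\ell_0)\qquad\hbox{if }\ell\to\ell_0\in\,]0,\lambda].
\end{equation}
It remains to study $G_\eps$ for small overlaps, and $P_\eps$.

\subsection{Small overlap}

\begin{Proposition}\label{PJW}
If $\ell\to0$ and $\eps/\ell\to0$, then $\ell\,G_\eps(\ell)\to-\frac{2L}{\pi}\sum_\pm m_\pm(1-m_\pm)$.
\end{Proposition}

\begin{proof}
By \eqref{key} and \eqref{H15}, it suffices to find the limit of $\ell\,\cH(v_3;\ell/2)$. By \eqref{der}, the region $x_1\notin[0,L]$ contributes $O(\ell|\log\ell|)$. The rest equals
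$$\int_0^L\int_\R\ell^2f[v_3](x_1,\ell/2,\ell y_3)\,dy_3\,dx_1,$$
and the integrand is bounded by $C(1+|y_3|)^{-2}$.

Fix $x_1\in\,]0,L[$. By Corollary \ref{Cbv}, the functions $v_3((x_1,0,0)+\ell y)$, defined for all $y$ by the formula of Proposition \ref{Pkey}, converge with their derivatives in each half-space $\pm y_3>0$. With $m=m_\pm$, the limit $v$ is the bounded harmonic function with boundary values $-m$ for $y_2<0$, $0$ for $0<y_2<1$, and $1-m$ for $y_2>1$. With $s=|y_3|$,
$$v=\frac{1-m}{\pi}\arctan\frac{s}{1-y_2}-\frac m\pi\arctan\frac{s}{y_2}\qquad(0<y_2<1).$$
At $y_2=\frac12$ this gives
$$f[v]=\frac{(1-2m)^2\,s\arctan(2s)-s^2}{\pi^2(\frac14+s^2)^2}.$$
Since
$$\int_0^\infty\frac{s\arctan(2s)}{(\frac14+s^2)^2}\,ds=\int_0^\infty\frac{s^2}{(\frac14+s^2)^2}\,ds=\frac\pi2,$$
we have $\int_0^\infty f[v]\,ds=-\frac2\pi m(1-m)$. Dominated convergence concludes the proof.
\end{proof}

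\subsection{The tip distance}

The reflection $x_2\mapsto\ell-x_2$ exchanges the roles of the two combs. We therefore give the arguments for $H_5-H_4$, in terms of $w=1-\phi_\eps$. Those for $H_1-H_2$ are identical, with $w$ replaced by $\phi_\eps$, $1-m_\pm$ replaced by $m_\pm$, and $a$ exchanged with $b$. Set
$$A=(\omega^a_\#\otimes\R)\cup(\omega^s_\#\otimes[0,+\infty[).$$
For $0<\tau<\infty$, let $W_\tau$ be the bounded potential in $\R^3$ equal to $0$ on $A$ and to $1$ on $\omega^b_\#\otimes\,]-\infty,-\tau]$. Define
$$\kappa^a(\tau)=-\tau^2\int_Yf[W_\tau]\big|_{y_2=-\tau/2}\,dy',$$
$$\kappa^a(0)=\meas(\omega^b),\qquad\kappa^a(\infty)=\sum_\pm E^a_\pm\int_0^1Z^a(y_1,\pm h)\,dy_1.$$
Define $\kappa^b$ by exchanging $a$ and $b$, and set $\kappa=\kappa^a+\kappa^b$.

\begin{Proposition}\label{Ptip}
If $\eps\to0$ and $\delta/\eps\to\tau\in[0,+\infty]$, then
$$H_5-H_4=\kappa^a(\tau)\frac{L\eps}{\delta^2}+o\Big(1+\frac{\eps}{\delta^2}\Big),\qquad
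P_\eps=\kappa(\tau)\frac{L\eps}{\delta^2}+o\Big(1+\frac{\eps}{\delta^2}\Big).$$
\end{Proposition}

In the proof we write $w_k(y)=w\big((k\eps,\lambda,0)+\eps y\big)$ and $d_k=\max(1,\min(k,N-k))$.

\begin{proof}[Proof for $\tau<\infty$]
Here $\eps/\delta^2\to\infty$, so $H_5$ is negligible by \eqref{H15}. By \eqref{key}, $H_4=\cH(w;t)$ for every $t\in I_4$.

Let $\tau>0$ and take $t=\lambda-\eps\tau/2$. By \eqref{der}, the region $x_1\notin[0,L]$ contributes $O(\log N)$. The strip $k\eps<x_1<(k+1)\eps$ contributes $\int_Yf[w_k]|_{y_2=-\tau/2}\,dy'$, and this integrand is bounded by $C_\tau(1+|y_3|)^{-2}$. The rescaled conductors satisfy a uniform cone condition and stay a positive distance apart, so the $w_k$ are locally equicontinuous. If $d_k\to\infty$, every limit of $w_k$ solves the problem defining $W_\tau$, and thus $w_k\to W_\tau$. Dominated convergence and averaging over $k$ give $H_4/N\to-\kappa^a(\tau)/\tau^2$, as required.

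Let $\tau=0$ and take $t=\lambda-\delta/2$. By \eqref{der}, the complement of $S_\eps$ contributes $O(1/\delta)=o(\eps/\delta^2)$, and $|f[w]|\leq C/\delta^2$. The points of $S_\eps$ within distance $\sqrt{\eps\delta}$ of $\partial S_\eps\cup\eps\partial\omega^a_N\cup\eps\partial\omega^b_N$ have total area $o(\eps)$ and may be discarded. For any other $x'\in S_\eps$, consider $y\mapsto w((x_1,\lambda,x_3)+\delta y)$.
\begin{itemize}
\item If $x'\in\eps\omega^b_N$, every limit is bounded and harmonic in the slab $-1<y_2<0$, with boundary values $1$ and $0$. It therefore equals $-y_2$.
\item If $x'$ lies in no finger, every limit is bounded and harmonic in $y_2<0$ and vanishes on the boundary. It therefore vanishes.
\item If $x'\in\eps\omega^a_N$, then $f[w]=0$.
\end{itemize}
Since $x'$ may depend on $\eps$, we conclude that $\delta^2f[w]$ tends uniformly to $-1$ in the first case and to $0$ in the others. As $\meas(\eps\omega^b_N)=L\eps\meas(\omega^b)$, the assertion follows.
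\end{proof}

\begin{proof}[Proof for $\tau=\infty$]
\emph{Step 1: localization.} Fix $\vartheta\in C_0^\infty(\R^2)$ equal to $1$ on $\{0\}\times[-h,h]$. For small $\eps$, Proposition \ref{Pred} gives $H_5-H_4=\cF(\theta)$ with
$$\theta(x)=\vartheta\Big(\frac{x_2-\lambda}{\eps},\frac{x_3}{\eps}\Big)\Big(1-\frac{\dist(x_1,[0,L])}{\eps}\Big)_+.$$
Write $\cF(\theta)=\sum_{k=-1}^Np_k$, where $p_k$ is the integral over $k\eps<x_1<(k+1)\eps$. By \eqref{cacc}, $|p_k|\leq C\sup_{B_M}w_k^2$ for a fixed radius $M$.

In the slab $\ell<x_2<\lambda+\beta$, the function $w$ is $\Omega^a_\eps$-harmonic and vanishes on $\eps\omega^a_N\otimes\R$. Also $\delta\leq C\min(\delta,\beta,L)$. The two parts of Lemma \ref{cage} thus give $w_k\leq C(\eps/\delta+1/d_k)$ and $w_k\leq C\sqrt{\eps/\delta}$ in $B_M$. Hence
$$|p_k|\leq C\eps^2/\delta^2+C\min(d_k^{-2},\eps/\delta).$$
The last terms have sum $O(\sqrt{\eps/\delta})=o(1)$. This proves the assertion when $\delta$ stays away from zero. Passing to subsequences, we may therefore assume $\delta\to0$. The indices with $\eps d_k\leq\sqrt\delta$ then contribute $o(1+\eps/\delta^2)$. It remains to show that
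\begin{equation}\label{pk}
(\delta/\eps)^2p_k\to\kappa^a(\infty)\qquad\hbox{for every sequence }k=k_\eps\hbox{ with }\eps d_k>\sqrt\delta.
\end{equation}

\emph{Step 2: the corrector.} By Corollary \ref{Cbv}, locally uniformly in $\pm y_3>0$,
$$w_k(\delta y/\eps)\to w_*(y)=E^a_\pm\arg(1+y_2+i|y_3|).$$
The convergence is uniform in $B_{1/2}$, because Lemma \ref{cage}(i) gives $w_k(\delta y/\eps)\leq C(|y_3|+\eps/\delta)$ there. Note that $w_*(y)=E^a_\pm|y_3|+O(|y|^2)$ in $B_{1/2}$.

The function $Z^a$ is bounded on $A$. Let $W$ be $Z^a$ minus the bounded potential equal to $Z^a$ on $A$. Then $W$ is periodic in $y_1$ and $A$-harmonic in $\R^3$, and $W-E^a_\pm|y_3|$ is bounded. For fixed $\eta\in\,]0,\frac14[$, the difference $w_k-\frac\eps\delta W$ is $A$-harmonic in the ball of radius $2\eta\delta/\eps$, and it is bounded there by $C\eta^2+o(1)$. Lemma \ref{cage}(i) yields
$$\limsup_{\eps\to0}\ \sup_{B_M}\Big|\frac\delta\eps w_k-W\Big|\leq C(1+M)\eta\qquad\hbox{for every }M.$$
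Since $\eta$ is arbitrary, $\frac\delta\eps w_k\to W$ locally uniformly, and by \eqref{cacc} also in $H^1_{\rm loc}$. Therefore $(\delta/\eps)^2p_k$ tends to
$$J=\int_{\{0<y_1<1\}}\big(2\,\partial_2W\,\nabla W\cdot\nabla\vartheta-|\nabla W|^2\partial_2\vartheta\big)dy,\qquad\vartheta=\vartheta(y_2,y_3).$$

\emph{Step 3: the value of $J$.} The function $W$ minimizes the energy per period under periodic perturbations that vanish on $A$ and have bounded support in $(y_2,y_3)$. By the argument of Proposition \ref{Pred}, $J$ is the same for all compactly supported Lipschitz $\vartheta$ equal to $1$ on $\{0\}\times[-h,h]$.

Take $\vartheta=\chi(y_2)\psi(y_3)$ with $\chi,\psi$ even and piecewise affine, where $\chi$ drops from $1$ to $0$ on $[t,2t]$ and $\psi$ drops from $1$ to $0$ on $[T,T+1]$. Here $T>t$ are large. Set
$$Q_1=Y\otimes\,]t,2t[,\quad Q_2=Y\otimes\,]-2t,-t[,\quad Z_1=E^a_\pm(|y_3|-h)_+,\quad Z_2=Z^a,$$
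and $V_n=W-Z_n$. The functions $V_1$ and $V_2$ are bounded, and they are $A$-harmonic in $\{y_2>0\}$ and in $\{y_2<0\}$ respectively. Both are harmonic for $|y_3|>h$, so $|\nabla V_n|\leq C/|y_3|$ for $|y_3|>2h$. Using this bound for $|y_3|>t$, and using \eqref{cacc} on balls of radius comparable to $t$ together with periodicity for $|y_3|<t$, we get
\begin{equation}\label{Vn}
\int_{Q_n}|\nabla V_n|^2dy\leq C.
\end{equation}

Since $\partial_2W=\partial_2V_n$, the term of $J$ containing $\psi'$ is $O(t/T)$. Thus
$$J=J_1-J_2+O(t/T),\qquad J_n=\frac1t\int_{Q_n}\psi\,\big(|\nabla'W|^2-|\partial_2W|^2\big)dy.$$
Now $|\nabla'W|^2=\nabla'Z_n\cdot\nabla'(2W-Z_n)+|\nabla'V_n|^2$, and $2W-Z_n$ vanishes on $A\cap Q_n$. By \eqref{Vn} and Green's formula in $y'$,
\begin{align*}
J_n&=-\frac1t\int_{Q_n}\psi'\,\partial_3Z_n\,(2W-Z_n)\,dy+O(1/t)\\
&=\sum_\pm E^a_\pm\langle2W-Z_n\rangle_{n,\pm}+O\big(1/t+Te^{-2\pi T}\big),
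\end{align*}
where $\langle\cdot\rangle_{n,\pm}$ is the mean over $Q_n\cap\{T<\pm y_3<T+1\}$. The means of $W$ for $n=1$ and $n=2$ differ by $O(t/T)$. The mean of $Z^a$ over a period is affine in $y_3$ for $\pm y_3\geq h$, so
$$\langle Z_2\rangle_{2,\pm}-\langle Z_1\rangle_{1,\pm}=\int_0^1Z^a(y_1,\pm h)\,dy_1.$$
Letting $T\to\infty$ and then $t\to\infty$ gives $J=\kappa^a(\infty)$. This proves \eqref{pk}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\ell_n\in\,]0,\lambda[$ tend to $\ell_0\in[0,\lambda]$. By \eqref{Gconv}, we can choose $\eps_n\leq\ell_n/n$ with $|G_{\eps_n}(\ell_n)-G(\ell_n)|\leq1/n$. If $\ell_0>0$, then \eqref{Gconv} gives $G(\ell_n)\to G(\ell_0)$, so $G$ is continuous on $]0,\lambda]$. If $\ell_0=0$, Proposition \ref{PJW} gives \eqref{Gzero}.

Next let $\tau_n\in\,]0,\infty[$ tend to $\tau\in[0,\infty]$. By Proposition \ref{Ptip}, we can choose $\eps_n\to0$ so fast that $\eps_n\tau_n^2\to0$ and that, with $\delta_n=\tau_n\eps_n$,
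$$\Big|\frac{\delta_n^2}{L\eps_n}P_{\eps_n}-\kappa(\tau_n)\Big|\leq\frac1n.$$
Since $\eps_n/\delta_n^2\to\infty$, the same proposition gives $\kappa(\tau_n)\to\kappa(\tau)$. Hence $\kappa$ is continuous. The inequality in \eqref{kinf} holds because $Z^a$ and $Z^b$ are positive outside $\omega^a_\#$ and $\omega^b_\#$.

Let $c_\star$ be the limit of \eqref{szego} for $i=3$. It suffices to prove \eqref{main} along subsequences on which $\ell$ and $\delta/\eps$ converge in $[0,\lambda]$ and $[0,\infty]$. On such a subsequence $G_\eps(\ell)-G(\ell)=o(1/\ell)$. This follows from \eqref{Gconv} and the continuity of $G$ if the limit of $\ell$ is positive, and from Proposition \ref{PJW} and \eqref{Gzero} otherwise. Since $1/\ell\geq1/\lambda$, formula \eqref{main} now follows from \eqref{split}, Propositions \ref{Pcross} and \ref{Ptip}, and the continuity of $\kappa$. \qed

\subsection{Proof of Theorem \ref{T2}}\label{Sanalytic}

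Fix $\ell\in\,]0,\lambda[$. Choose a function $\sigma(x_2)$ with $\sigma'\in C_0^\infty(I_2\cup I_3\cup I_4)$, equal to $1$ on the faces of the rotor and to $0$ on those of the stator. For small real $s$, the change of variable $x_2\mapsto x_2+s\sigma(x_2)$ translates the rotor by $s$ and maps the stator onto itself. Hence
$$\mathcal C_\eps(\ell-s)=\min_{\psi\in X}a_s(\phi_\eps+\psi,\phi_\eps+\psi),$$
where $X$ is the space of the $\psi\in L^6$ with $\nabla\psi\in L^2$ that vanish on the conductors, and
$$a_s(u,\psi)=\int_{\R^3}\Big((1+s\sigma')\nabla'u\cdot\nabla'\psi+\frac{\partial_2u\,\partial_2\psi}{1+s\sigma'}\Big)dx.$$

Now let $s$ be complex, with $|s|<s_0=1/(2\|\sigma'\|_\infty)$, and complexify $X$. Then $\operatorname{Re}a_s(\psi,\overline\psi)\geq\frac12\|\nabla\psi\|_{L^2}^2$. Testing \eqref{pb} with $\psi$ and with $\sigma'\psi$ gives
$$a_s(\phi_\eps,\psi)=s\int\sigma'\psi\,\partial_2^2\phi_\eps\,dx-\int\frac{s\sigma'}{1+s\sigma'}\,\partial_2\phi_\eps\,\partial_2\psi\,dx.$$
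By \eqref{der}, $\sigma'\partial_2^2\phi_\eps$ is bounded in $L^{6/5}$ and $\sigma'\partial_2\phi_\eps$ is bounded in $L^2$, uniformly in $N$. Sobolev's inequality gives $|a_s(\phi_\eps,\psi)|\leq C|s|\,\|\nabla\psi\|_{L^2}$. By the Lax--Milgram lemma, the equation $a_s(\phi_\eps+\psi_s,\cdot)=0$ on $X$ has a unique solution $\psi_s\in X$. It is holomorphic in $s$, and $\|\nabla\psi_s\|_{L^2}\leq C|s|$. Consequently $\mathcal C_\eps(\ell-s)$ extends to the holomorphic function
$$a_s(\phi_\eps,\phi_\eps+\psi_s)=\mathcal C_\eps(\ell)-sF_\eps(\ell)+\int\frac{(s\sigma')^2}{1+s\sigma'}|\partial_2\phi_\eps|^2dx+a_s(\phi_\eps,\psi_s),$$
where we used $\int\sigma'H\,dt=-F_\eps(\ell)$. The last two terms are bounded by $C|s|^2$, uniformly in $N$.

Since $\ell$ is arbitrary, $F_\eps=\mathcal C_\eps'$. By Cauchy's estimates, the functions $s\mapsto F_\eps(\ell-s)-F_\eps(\ell)$ are holomorphic and uniformly bounded for $|s|<s_0/2$. By Theorem \ref{T1}, they converge to $G(\ell-s)-G(\ell)$ for real $s$, and $R_\eps(\ell)\to c_\star+G(\ell)$. Vitali's theorem gives the analyticity of $G$ and the convergence of all derivatives near $\ell$. Finally, $G$ is nonconstant by \eqref{Gzero}. \qed

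\section{The case of a ground plane}\label{Sground}

This section proves Theorem \ref{T3}. We work with the doubled problem of Section \ref{Sred}. For it,
$$c_{2,N}=0,\qquad c_3=2c_{ab},\qquad c_4=2c_a,\qquad m_{3,\pm}=\pm m_{ab},\qquad m_{4,\pm}=\pm m_a.$$
Fix $\ell\in\,]0,\lambda[$. Let $\gamma$ be the step function equal to $m_{ab}$ on $I_3$, to $m_a$ on $I_4$, to $1$ on $I_5$, and to $0$ elsewhere. Its jumps $j_n$, located at the points $s_n$, are
$$(j_1,j_2,j_3,j_4)=(m_{ab},\ m_a-m_{ab},\ 1-m_a,\ -1),\qquad(s_1,s_2,s_3,s_4)=(0,\ \ell,\ \lambda,\ \lambda+\beta).$$
Let $\phi$ be the limit in Proposition \ref{Pmacro} and set $v=\phi-\gamma(x_2)\Theta(x')$. By \eqref{FH} and Propositions \ref{Pcross} and \ref{Pmacro},
\begin{equation}\label{g1}
\begin{split}
F^0_\eps={}&N(c_{ab}-c_a)+\frac2\pi(m_{ab}^2-m_a^2)\log N+c^0_\star\\
&+\frac12\big(\cH(v;t_3)-\cH(v;t_2)-\cH(v;t_4)\big)+o(1),
\end{split}
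\end{equation}
where $t_i\in I_i$, and $c^0_\star$ is half the difference of the limits of \eqref{szego} for $i=3$ and $i=4$.

\subsection{The limit field}

The function $\phi$ is odd in $x_3$. For $x_3>0$ it is the Poisson integral of $\mathbf 1_{[0,L]}(x_1)\gamma(x_2)$, while $\Theta$ is the Poisson integral of $\mathbf 1_{[0,L]}(x_1)$. Both are thus double layer potentials, and $\Delta\phi=\gamma\,\Delta\Theta$ in the sense of distributions. Let $e^{-s|D|}$ denote the Poisson semigroup in the variable $x'$. Then
\begin{equation}\label{vform}
v=-\frac12\sum_{n=1}^4j_n\operatorname{sgn}(x_2-s_n)\,e^{-|x_2-s_n||D|}\Theta.
\end{equation}
Indeed, both sides are bounded, are odd in $x_3$, and have Laplacian $-\gamma''\Theta$. They coincide by Liouville's theorem.

The Fourier transform of $\Theta$ satisfies
$$|\widehat\Theta(\xi)|^2=\frac{8\,\xi_3^2\,(1-\cos L\xi_1)}{\xi_1^2\,|\xi|^4},\qquad\xi=(\xi_1,\xi_3).$$
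Fix $x_2=t\notin\{s_1,\dots,s_4\}$. Then $\widehat v\in L^1(\R^2)$, while $\partial_2^2v\in L^1(\R^2)$ and $\partial_2v\in L^2(\R^2)$ for $t$ in a zone, by \eqref{der}. Parseval's formula therefore applies to both terms of $\cH(v;t)$.

Split \eqref{vform} as $v=v_<+v_>$, according as $s_n<t$ or $s_n>t$. Then $\partial_2v=|D|(v_>-v_<)$ and $\partial_2^2v=|D|^2v$. Hence
\begin{equation}\label{pairs}
\cH(v;t)=4\int_{\R^2}|D|v_<\;|D|v_>\,dx'=-\sum_{s_n<t<s_k}j_nj_k\,\Lambda(s_k-s_n),
\end{equation}
where
$$\Lambda(s)=\frac1{4\pi^2}\int_{\R^2}|\xi|^2|\widehat\Theta(\xi)|^2e^{-s|\xi|}d\xi.$$

\subsection{Proof of Theorem \ref{T3}}

Use polar coordinates and the identity $\int_0^\infty(1-\cos k\rho)e^{-s\rho}\rho^{-1}d\rho=\frac12\log(1+k^2/s^2)$. With $u=L^2/s^2$, we get
$$\Lambda(s)=\frac{2}{\pi^2}\int_0^\pi\tan^2\varphi\,\log(1+u\cos^2\varphi)\,d\varphi.$$
This integral vanishes at $u=0$, and its derivative with respect to $u$ is
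$$\int_0^\pi\frac{\sin^2\varphi}{1+u\cos^2\varphi}\,d\varphi=\frac{\pi}{1+\sqrt{1+u}}.$$
It therefore equals $2\pi\big(\sqrt{1+u}-1-\log\frac{1+\sqrt{1+u}}{2}\big)$. Thus $\Lambda=2K$, with $K$ given by \eqref{K}.

By \eqref{pairs}, $\cH(v;t_2)=0$. In $\cH(v;t_3)-\cH(v;t_4)$, the pairs that do not involve $s_2$ cancel. What remains is
$$\frac12\big(\cH(v;t_3)-\cH(v;t_4)\big)=j_2\big(-j_1K(\ell)+j_3K(\delta)+j_4K(\delta+\beta)\big).$$
Together with \eqref{g1}, this proves \eqref{ground} for each fixed $\ell$. The argument of Section \ref{Sanalytic} uses only Proposition \ref{Pred}, estimate \eqref{der} and convergence at fixed overlap. It applies without change to the doubled problem, and gives the locally uniform convergence of the remainder and of all its derivatives. \qed

\begin{thebibliography}{99}

\bibitem{CHT} S. J. Chapman, D. P. Hewett and L. N. Trefethen, \emph{Mathematics of the Faraday cage}, SIAM Rev. 57 (2015), 398--417.

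\bibitem{DSS} B. Delourme, K. Schmidt and A. Semin, \emph{When a thin periodic layer meets corners: asymptotic analysis of a singular Poisson problem}, arXiv:1506.06964.

\bibitem{GL} A. Gaudiello and M. Lenczner, \emph{A two-dimensional electrostatic model of interdigitated comb drive in longitudinal mode}, arXiv:1906.01872.

\bibitem{GP} K. Golden and G. Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. 90 (1983), 473--491.

\bibitem{Gui} C. Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. 254 (2008), 904--933.

\bibitem{Ham} H. Hammer, \emph{Analytical model for comb-capacitance fringe fields}, J. Microelectromech. Syst. 19 (2010), 175--182.

\bibitem{JW} W. A. Johnson and L. K. Warne, \emph{Electrophysics of micromechanical comb actuators}, J. Microelectromech. Syst. 4 (1995), 49--59.

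\bibitem{KP} C. Kenig and C. Prange, \emph{Uniform Lipschitz estimates in bumpy half-spaces}, Arch. Ration. Mech. Anal. 216 (2015), 703--765.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Electrostatic screening}, J. Math. Phys. 16 (1975), 284--288.

\bibitem{TNH} W. C. Tang, T.-C. H. Nguyen and R. T. Howe, \emph{Laterally driven polysilicon resonant microstructures}, Sensors and Actuators 20 (1989), 25--32.

\bibitem{TVS} K. Tsoukalas, B. Vosoughi Lahijani and S. Stobbe, \emph{Impact of transduction scaling laws on nanoelectromechanical systems}, arXiv:1912.09907.

\end{thebibliography}

\end{document}
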